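\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\VV}{\mathcal{S}_+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
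\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Kummer and Wishart matrices without densities]{The Matsumoto--Yor characterization of Kummer and Wishart random matrices without densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all pairs of independent positive definite random matrices which have Koudou's independence property of Matsumoto--Yor type. Nothing is assumed about densities, moments, supports or invariance. Apart from a constant block, the solutions are the direct sums of independent Kummer--Wishart pairs on simple Jordan algebras of symmetric matrices. In particular, the property characterizes the matrix Kummer and Wishart laws among all laws not concentrated on an affine hyperplane. Previously this was known for laws with continuous, strictly positive densities. The proof rests on a general regularity theorem, which also removes the density assumptions from the matrix Matsumoto--Yor characterization and from the Lukacs--Olkin--Rubin theorem without invariance.
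\end{abstract}

\maketitle

\section{Introduction}
Lukacs \cite{Luk55} showed that two independent, positive, non-constant random variables $X$ and $Y$ are gamma distributed with a common scale as soon as $X+Y$ is independent of $X/(X+Y)$. His theorem is a model for many independence characterizations: a map $\psi$ is given, and one looks for all independent $X$, $Y$ such that $(U,V)=\psi(X,Y)$ again has independent components. If the laws have densities and $J$ is the Jacobian of $\psi$, the problem becomes the functional equation
\begin{align}\label{dens}
f_X(x)f_Y(y)=J(x,y)f_U(u)f_V(v),\qquad (u,v)=\psi(x,y).
\end{align}
Densities are not part of the question, however, and Lukacs did not need them.

Koudou and Vallois \cite{KV11,KV12} studied a family of maps modelled on the Matsumoto--Yor property. One of them leads to the Kummer and gamma laws, which they characterized under assumptions on the densities. These assumptions were removed by Weso\l{}owski \cite{Wes15}, at the price of a moment condition, and then completely by Piliszek and Weso\l{}owski \cite{PW18}.

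Let $\VV$ be the cone of positive definite real $r\times r$ matrices. Koudou \cite{Kou12} extended the property to $\VV$ by taking
\begin{align}\label{UV}
U=(\I+V^{-1})^{1/2}(\I+X^{-1})^{-1}(\I+V^{-1})^{1/2},\qquad V=X+Y.
\end{align}
He proved that $U$ and $V$ are independent if $X$ and $Y$ are independent Kummer and Wishart matrices with matching parameters, and he conjectured the converse. Ko\l{}odziejek \cite{K18} proved the converse for $X$ and $Y$ having continuous densities which are strictly positive on $\VV$. To our knowledge this is the strongest result so far.

Similar hypotheses appear in the related matrix characterizations. For the Matsumoto--Yor property, the densities were assumed positive and $C^2$ in \cite{LW00}, and positive and continuous in \cite{K17}. Positive densities are also assumed in \cite{KP20} and in the recent paper \cite{LPW26}, whose authors point out this contrast with the univariate theory. The matrix Lukacs theorem is known either under an invariance condition on the quotient \cite{OR62,CL96} or under the assumption of positive densities \cite{BW02,K13,Gs13}. Dispensing with both was posed as a challenge in \cite{K13}.

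In this paper we solve the problem for \eqref{UV} with no additional hypothesis. The answer (Theorem \ref{main}) contains more than the Kummer--Wishart pairs on $\VV$. The matrices $X$ and $Y$ may share a block diagonal form. One block may be constant, and each of the others carries a Kummer--Wishart pair on the cone of a simple Jordan algebra, for instance complex Hermitian matrices written in real form, or a Lorentz cone. We prove that there are no other solutions. Hence Koudou's conjecture holds under the sole condition that $X+Y$ is not concentrated on an affine hyperplane, and this condition is necessary (Corollary \ref{cor}).

The main tool is a regularity theorem for a class of maps $\psi$ (Theorem \ref{reg}). It says that the two independence assumptions force $X$ and $Y$ to have smooth positive densities on the sections of $\VV$ by two parallel affine subspaces. It applies to the Matsumoto--Yor and Lukacs maps as well, and gives density-free versions of those characterizations (Theorem \ref{others}).

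Several ideas come from elsewhere. We use the entropy sumset inequalities of Kaimanovich--Vershik and Ruzsa \cite{KV83,Tao10}, and Mackey's converse to Haar's theorem \cite{Mac57}. The structure of linear measures carried by their own group of quasi-invariance is known, see \cite{OT91}. The passage from measurable to smooth solutions of \eqref{dens} is in the spirit of J\'arai \cite{Jar05}. The four functions $x,y,u,v$ form a web, a point of view developed for scalar variables with positive densities in \cite{Gy26}. Jordan algebras were obtained from a quadratic regression condition, by a different argument, in \cite{LW11}.

Section 2 collects the notation and the properties of our map. In Section 3 we find the affine subspaces compatible with the map and solve the functional equation on them. Section 4 contains the regularity theorem. The probability laws are defined in Section 5, and the characterizations are proved in Section 6.

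\section{Notation and preliminaries}
We write $\Sym=\Sym(r,\R)$ for the real symmetric matrices with the scalar product $\scalar{\xx,\yy}=\tr(\xx\yy)$, and $\Sym(W)$ for the symmetric operators on a subspace $W\subset\R^r$. Non-random matrices are printed in bold, and $\I$ is the identity of the space at hand. We write $\xx<\yy$ if $\yy-\xx\in\VV$, and put $\DD=\{\ub\colon 0<\ub<\I\}$. Analytic means real analytic. We often use the fact that an analytic function on a connected open set is identically zero if it vanishes on a set of positive Lebesgue measure.

For positive semidefinite $\xx$ let
$$T(\xx)=\xx(\I+\xx)^{-1}=\I-(\I+\xx)^{-1}.$$
The map $T$ is a homeomorphism of $\overline{\VV}$ onto $\{0\le\zz<\I\}$ and an analytic diffeomorphism of $\VV$ onto $\DD$. Moreover, $\xx<\vb$ if and only if $T(\xx)<T(\vb)$. With
$$\vb=\xx+\yy,\qquad \wb=\wb(\vb)=T(\vb)^{1/2},$$
formula \eqref{UV} reads $(U,V)=\psi_K(X,Y)$, where
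\begin{align}\label{psi}
\psi_K(\xx,\yy)=(\ub,\vb),\qquad \ub=\wb^{-1}T(\xx)\wb^{-1}.
\end{align}
Thus $\psi_K$ is an analytic diffeomorphism of $\VV^2$ onto $\DD\times\VV$, with inverse determined by $T(\xx)=\wb\ub\wb$. Since $\wb(\I-\ub)\wb=(\I+\xx)^{-1}\yy(\I+\vb)^{-1}$, we have, as in \cite{Kou12,K18},
\begin{align}\label{dets}
\det\ub=\frac{\det\xx\,\det(\I+\vb)}{\det(\I+\xx)\det\vb},\qquad
\det(\I-\ub)=\frac{\det\yy}{\det(\I+\xx)\det\vb}.
\end{align}

\subsection*{Admissible maps}
\begin{definition}\label{adm}
Let $\Lambda\subset\Sym$ be open, and let $\psi(\xx,\yy)=(\phi(\xx,\yy),\xx+\yy)$ be an analytic diffeomorphism of $\VV^2$ onto $\Lambda\times\VV$. Write $\psi^{-1}(\ub,\vb)=(\xi_\ub(\vb),\eta_\ub(\vb))$. We call $\psi$ \emph{admissible} if for each $\ub\in\Lambda$ and each $\chi\in\{\xi_\ub,\eta_\ub\}$ there are analytic maps $F\colon\VV\to\Sym$ and $G\colon\VV\to\R$ such that
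\begin{align}\label{left}
G(\chi(\vb))\ne0\quad\text{and}\quad \vb=F(\chi(\vb))/G(\chi(\vb)),\qquad \vb\in\VV.
\end{align}
\end{definition}
For an admissible map the derivatives $\xi_\ub'$ and $\eta_\ub'$ are invertible, so $(\ub,\xx)$ and $(\ub,\yy)$ are local coordinates on $\VV^2$. The other four pairs are global coordinates. Hence
\begin{align}\label{web}
\text{any two of $\xx,\yy,\ub,\vb$ form a system of local coordinates on $\VV^2$.}
\end{align}

\begin{lemma}\label{ric}
Let $\cb\in\VV$, and let $\rho$ be analytic and non-decreasing on $(0,\infty)$ with $\rho(0+)=0$. Then $\Phi(\zz)=\zz\cb\zz+\rho(\zz)$ is an analytic diffeomorphism of $\VV$ onto itself.
\end{lemma}
\begin{proof}
Take a basis in which $\zz$ is diagonal, with entries $z_i$. The derivative of $\rho$ at $\zz$ multiplies the $(i,j)$ entry of a matrix by the divided difference $\rho[z_i,z_j]\ge0$. So for $0\neq\eb\in\Sym$,
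$$\scalar{\Phi'(\zz)\eb,\zz^{-1}\eb\zz^{-1}}=2\tr(\cb\,\eb\zz^{-1}\eb)+\sum_{i,j}\frac{\rho[z_i,z_j]}{z_iz_j}e_{ij}^2>0,$$
and $\Phi$ is a local diffeomorphism. The extreme eigenvalues satisfy
\begin{align*}
\lambda_{\max}(\Phi(\zz))&\ge\lambda_{\min}(\cb)\lambda_{\max}(\zz)^2,\\
\lambda_{\min}(\Phi(\zz))&\le\lambda_{\max}(\cb)\lambda_{\min}(\zz)^2+\rho(\lambda_{\min}(\zz)),
\end{align*}
so $\Phi\colon\VV\to\VV$ is proper. It is therefore a covering of the simply connected set $\VV$, hence a diffeomorphism.
\end{proof}

\begin{proposition}\label{three}
The map $\psi_K$ is admissible. So are the Matsumoto--Yor and Lukacs maps
$$\psi_M(\xx,\yy)=(\xx^{-1}-\vb^{-1},\vb),\qquad \psi_L(\xx,\yy)=(\vb^{-1/2}\xx\vb^{-1/2},\vb).$$
\end{proposition}
\begin{proof}
Condition \eqref{left} holds with $G=1$ if $\chi$ is an analytic diffeomorphism of $\VV$ onto itself. We use Hua's identity $(\ab^{-1}-(\ab+\bb)^{-1})^{-1}=\ab\bb^{-1}\ab+\ab$.

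For $\psi_K$ we have $\yy=\ab^{-1}-(\ab+\bb)^{-1}$ with $\ab=\I-\wb^2=(\I+\vb)^{-1}$ and $\bb=\wb(\I-\ub)\wb$. Hence
$$\eta_\ub(\vb)^{-1}=\zz(\I-\ub)^{-1}\zz+\rho(\zz),$$
where $\zz=\ab\wb^{-1}=(\vb+\vb^2)^{-1/2}$ and $\rho(s)=\tfrac12s(\sqrt{s^2+4}-s)$. The function $\rho$ is increasing, because $\rho((s+s^2)^{-1/2})=(1+s)^{-1}$. By Lemma \ref{ric}, $\eta_\ub$ is a diffeomorphism of $\VV$. Next, the equation $T(\xx)=\wb\ub\wb$ gives $\wb=\omega(\xx)$, where
$$\omega(\xx)=\ub^{-1/2}\left(\ub^{1/2}T(\xx)\ub^{1/2}\right)^{1/2}\ub^{-1/2}$$
is analytic on all of $\VV$. As $\vb=\wb^2(\I-\wb^2)^{-1}$, condition \eqref{left} holds for $\xi_\ub$ with $G=\det(\I-\omega^2)$ and $F=\omega^2\operatorname{adj}(\I-\omega^2)$.

For $\psi_M$ we have $\Lambda=\VV$. Lemma \ref{ric} applies to $\eta_\ub(\vb)^{-1}=\vb^{-1}\ub^{-1}\vb^{-1}+\vb^{-1}$, and $\vb=(\xx^{-1}-\ub)^{-1}$ gives \eqref{left} for $\xi_\ub$. For $\psi_L$ we have $\Lambda=\DD$, and Lemma \ref{ric} with $\rho=0$ applies to both $\xi_\ub(\vb)=\vb^{1/2}\ub\vb^{1/2}$ and $\eta_\ub(\vb)=\vb^{1/2}(\I-\ub)\vb^{1/2}$.
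\end{proof}

\subsection*{Jordan subalgebras}
A \emph{unital Jordan subalgebra} of $\Sym(W)$ is a linear subspace $E$ which contains $\I$ and is closed under squaring. It is closed under functions of one matrix. For $\ab\in E$, the formulas
$$L(\ab)\eb=\tfrac12(\ab\eb+\eb\ab),\qquad P(\ab)\eb=\ab\eb\ab$$
define self-adjoint operators on $E$. Let $\Omega_E$ be the set of positive definite elements of $E$, and let $\DD_E=\{\ub\in E\colon 0<\ub<\I\}$. The map $\psi_K$ is a diffeomorphism of $\Omega_E^2$ onto $\DD_E\times\Omega_E$.

We recall some standard facts on Euclidean Jordan algebras \cite[Chapter III]{FK94}. The algebra $E$ is a direct sum of simple ideals $E_1,\dots,E_m$, and every ideal is a sum of some of them. The unit $\pb_i$ of $E_i$ is the orthogonal projection onto a subspace $W_i$. We have an orthogonal decomposition $W=W_1\oplus\dots\oplus W_m$, and $E_i$ is a unital Jordan subalgebra of $\Sym(W_i)$.

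If $E$ is simple, let $r_E$ be its rank, that is, the largest number of distinct eigenvalues of its elements. Put
$$\kappa_E=\frac{\dim E}{r_E},\qquad \Delta_E(\xx)=(\det\xx)^{r_E/\dim W},\quad \xx\in\Omega_E.$$
Then $\Delta_E$ is the Jordan determinant, and the operator $P(\xx)$ on $E$ has determinant $\Delta_E(\xx)^{2\kappa_E}$. For $E=\Sym$ we get $\Delta_E=\det$ and $\kappa_E=(r+1)/2$.

For general $E$ we write $\kappa_i=\kappa_{E_i}$ and $\ell_i(\xx)=\log\Delta_{E_i}(\xx|_{W_i})$. The gradient of $\ell_i$ is a positive multiple of $\pb_i\xx^{-1}$. The eigenspaces of a self-adjoint operator commuting with all $L(\eb)$ are ideals. Therefore, for a self-adjoint operator $S$ on $E$,
\begin{align}\label{centre}
SL(\eb)=L(\eb)S\ \text{ for all }\eb\in E\quad\Longrightarrow\quad S=L\Big(\sum_i s_i\pb_i\Big)\ \text{ with }s_i\in\R.
\end{align}

\section{Functional equations}
Given a linear subspace $E\subset\Sym$ and $\xx_0,\yy_0\in\VV$, put $\vb_0=\xx_0+\yy_0$ and
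\begin{align}\label{slices}
A_X=(\xx_0+E)\cap\VV,\qquad A_Y=(\yy_0+E)\cap\VV,\qquad A_V=(\vb_0+E)\cap\VV.
\end{align}
These sets will be the domains of the unknown functions. We first find out which of them can occur.

\begin{theorem}\label{geom}
Suppose that $\psi_K(A_X\times A_Y)=M\times A_V$ for some set $M$. Let $N=\bigcap_{\eb\in E}\ker\eb\subset\R^r$. Then $\xx_0$ and $\yy_0$ leave $N$ invariant. Moreover, $E$ is a unital Jordan subalgebra of $\Sym(N^\perp)$ which contains the restrictions of $\xx_0$ and $\yy_0$ to $N^\perp$.
\end{theorem}
\begin{proof}
By assumption, $\xi_\ub(A_V)\subset A_X$ and $\eta_\ub(A_V)\subset A_Y$ for $\ub\in M$. In Steps 1--3 we split off $N$ by looking at an extreme point of $\overline{A_V}$. Step 4 produces the Jordan structure.

\step{1} The closed convex set $\overline{A_V}=(\vb_0+E)\cap\overline{\VV}$ contains no line, so it has an extreme point $\vb_*$. Let $R$ be the range of $\vb_*$. It is also the range of $\wb_*=\wb(\vb_*)$. Fix $\ub\in M$ and let $\vb\to\vb_*$ within $A_V$. Since $\wb_*\ub\wb_*\le\wb_*^2<\I$, we get
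$$\xi_\ub(\vb)\to\xx_*(\ub):=T^{-1}(\wb_*\ub\wb_*)\in\overline{A_X},\qquad \eta_\ub(\vb)\to\yy_*(\ub):=\vb_*-\xx_*(\ub)\in\overline{A_Y}.$$
For $\ub,\ub'\in M$, the point $\vb_*$ is the midpoint of $\xx_*(\ub)+\yy_*(\ub')$ and $\xx_*(\ub')+\yy_*(\ub)$. Both lie in $\overline{A_V}$, so they equal $\vb_*$. Thus $\xx_*$ and $\yy_*$ do not depend on $\ub$, and neither does $\wb_*\ub\wb_*$. In particular,
\begin{align}\label{const}
\ub\mapsto\zeta^\top\ub\zeta\quad\text{is constant on $M$ for every }\zeta\in R.
\end{align}

\step{2} Let $\vb\in A_V$, and write $\vb=\xx+\yy$ with $\xx\in A_X$, $\yy\in A_Y$. For $\eb\in E$ and small real $s$, the first component of $\psi_K(\xx+s\eb,\yy-s\eb)$ is
$$\wb^{-1}\left(\I-(\I+\xx+s\eb)^{-1}\right)\wb^{-1}\in M.$$
Insert it in \eqref{const} and differentiate twice at $s=0$. This gives
$$(\eb\theta)^\top(\I+\xx)^{-1}(\eb\theta)=0,\qquad\text{where }\theta=(\I+\xx)^{-1}\wb^{-1}\zeta.$$
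Hence $\theta\in N$. We have shown that
$$\wb^{-1}R\subset(\I+\xx)N=(\I+\xx_0)N=:N_1,$$
so $\dim R\le\dim N$. On the other hand $\vb-\vb_*\in E$, so $\vb$ and $\vb_*$ agree on $N$ and $\vb N\subset R$. Thus $\dim R=\dim N$, the matrix $\vb_*$ is injective on $N$, and
\begin{align}\label{RN}
\vb N=R,\qquad \wb(\vb)^{-1}R=N_1,\qquad \vb\in A_V.
\end{align}

\step{3} Since $\wb^{-1}\vb=(\vb+\vb^2)^{1/2}$, \eqref{RN} gives $(\vb+\vb^2)^{1/2}N=N_1$. In the limit,
$$(\vb_*+\vb_*^2)^{1/2}N\subset N_1.$$
The matrix on the left has the same kernel and range as $\vb_*$. So the left-hand side is a subspace of $R$ of dimension $\dim N=\dim R$, and therefore $N_1=R$. By \eqref{RN}, $R$ is now invariant under $\wb$, hence under $\vb=T^{-1}(\wb^2)$. Thus $\vb R=R=\vb N$, that is, $R=N$.

We conclude that $(\I+\xx_0)N=N$ and $\vb_0N=N$, so $\xx_0$ and $\yy_0$ leave $N$ invariant. The matrix $\vb_*$ vanishes on $R^\perp=N^\perp$. So do $\xx_*$ and $\yy_*$, which lie between $0$ and $\vb_*$. Hence on $N^\perp$ the matrices $\xx_0$ and $\yy_0$ agree with the elements $\xx_0-\xx_*$ and $\yy_0-\yy_*$ of $E$.

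\step{4} The map $\psi_K$ acts block by block on block diagonal matrices. We may therefore restrict everything to $N^\perp$ and assume that $A_X=A_Y=A_V=E\cap\VV$. Fix $\vb$ in this cone. Take $\xx\in E$ with $0<\xx<\vb$, and let $(\ub,\vb)=\psi_K(\xx,\vb-\xx)$. The curve $\xx_s=\xi_\ub(s\vb)$, $s>0$, lies in $E$, and
$$T(\xx_s)=\bb_sT(\xx)\bb_s,\qquad \bb_s=\wb(s\vb)\wb(\vb)^{-1}.$$
At $s=1$ the derivative of $\bb_s$ is $\qb/2$, where $\qb=(\I+\vb)^{-1}$. So the derivative of $\xx_s$ at $s=1$ is
$$\tfrac12(\I+\xx)\left(\qb T(\xx)+T(\xx)\qb\right)(\I+\xx)=\tfrac12(\qb\xx+\xx\qb)+\xx\qb\xx.$$
This polynomial in $\xx$ takes values in $E$ on a non-empty open subset of $E$, hence on all of $E$. Its even part gives $\xx\qb\xx\in E$ for all $\xx\in E$. Letting $\vb\to0$ we get $\xx^2\in E$. Finally, $\I$ is a polynomial without constant term in any invertible element of $E$, so $\I\in E$.
\end{proof}

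For $E=\Sym$ the next theorem is due to Ko\l{}odziejek \cite{K18}, who needs only continuity. Smoothness will be automatic for us, and it allows a short proof covering all subalgebras, including the reducible ones.

\begin{theorem}\label{fun}
Let $E$ be a unital Jordan subalgebra with simple ideals $E_1,\dots,E_m$. Let $f,g,k\colon\Omega_E\to\R$ and $h\colon\DD_E\to\R$ be $C^\infty$ functions with
\begin{align}\label{maineq}
f(\xx)+g(\yy)=k(\vb)+h(\ub),\qquad (\ub,\vb)=\psi_K(\xx,\yy),\quad(\xx,\yy)\in\Omega_E^2.
\end{align}
Then there are $\cb\in E$ and $\alpha_i,\beta_i\in\R$ such that, up to additive constants,
\begin{align}\label{sol}\begin{split}
f(\xx)&=-\scalar{\cb,\xx}+\textstyle\sum_i\left[\alpha_i\ell_i(\xx)-(\alpha_i+\beta_i)\ell_i(\I+\xx)\right],\\
g(\yy)&=-\scalar{\cb,\yy}+\textstyle\sum_i\beta_i\ell_i(\yy),\\
k(\vb)&=-\scalar{\cb,\vb}+\textstyle\sum_i\left[(\alpha_i+\beta_i)\ell_i(\vb)-\alpha_i\ell_i(\I+\vb)\right],\\
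h(\ub)&=\textstyle\sum_i\left[\alpha_i\ell_i(\ub)+\beta_i\ell_i(\I-\ub)\right].
\end{split}\end{align}
Conversely, the functions \eqref{sol} satisfy \eqref{maineq}.
\end{theorem}
\begin{proof}
The converse follows from \eqref{dets} applied to each block. We will find $g$, then $k$, and then the remaining two functions. Primes denote gradients and Hessians in $E$.

\step{1} Replacing $T(\xx)$ and $T(\vb)$ by $e^sT(\xx)$ and $e^sT(\vb)$, for small $s$, does not change $\ub$. The velocities of $\xx$, $\vb$ and $\yy$ at $s=0$ are $\xx+\xx^2$, $\vb+\vb^2$ and $\yy+\yy^2+2L(\yy)\xx$. Differentiating \eqref{maineq} in $s$ we get
$$\scalar{f'(\xx),\xx+\xx^2}+\scalar{g'(\yy),\yy+\yy^2}+2\scalar{\xx,L(\yy)g'(\yy)}=Q(\xx+\yy),$$
where $Q(\vb)=\scalar{k'(\vb),\vb+\vb^2}$. Now differentiate in $\xx$ and in $\yy$. The derivative of $\yy\mapsto2L(\yy)g'(\yy)$ equals $Q''(\vb)$ for every $\vb\in\Omega_E$ with $\vb>\yy$. Any two points $\yy$ admit a common such $\vb$, so this derivative is a constant self-adjoint operator, say $-2S$. Thus for some $\bb\in E$,
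\begin{align}\label{g1}
L(\yy)g'(\yy)=\bb-S\yy,\qquad L(\yy)g''(\yy)=-S-L(g'(\yy)).
\end{align}
By the second identity, the product of the self-adjoint operators $L(\yy)$ and $g''(\yy)$ is self-adjoint, so they commute. Hence $L(\yy)$ commutes with $S+L(g'(\yy))$.

Take $\yy=s\I+\varepsilon\eb$ with $s>0$ and $\eb\in E$, and let $\varepsilon\to0$. By \eqref{g1}, $g'(s\I)=\bb/s-\cb$, where $\cb=S\I$. So $S-L(\cb)+L(\bb)/s$ commutes with $L(\eb)$ for all $s$ and $\eb$, and \eqref{centre} applies to both $L(\bb)$ and $S-L(\cb)$. The latter operator annihilates $\I$. It follows that $S=L(\cb)$ and that $\bb$ is a linear combination of the $\pb_i$. Since $L(\yy)$ is invertible, \eqref{g1} yields $g'(\yy)=\bb\yy^{-1}-\cb$. Thus $g$ has the form \eqref{sol}.

\step{2} Subtracting a solution \eqref{sol}, we may assume that $g=0$. Put $f_1=f\circ T^{-1}$ and $k_1(\wb)=k(T^{-1}(\wb^2))$. Then
\begin{align}\label{mult}
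f_1(\wb\ub\wb)=k_1(\wb)+h(\ub),\qquad (\ub,\wb)\in\DD_E^2.
\end{align}
Let $\ab=h'(\I/2)$. Differentiating \eqref{mult} in $\ub$ and, separately, in $\wb$, we get at $\ub=\I/2$
$$\wb f_1'(\wb^2/2)\wb=\ab,\qquad k_1'(\wb)=L(\wb)f_1'(\wb^2/2)=L(\ab)\wb^{-1}.$$
The Hessian $k_1''(\wb)=-L(\ab)P(\wb^{-1})$ is self-adjoint. So $L(\ab)$ commutes with $P(\zz)$ for $\zz$ in an open subset of $E$, hence for all $\zz\in E$. It then commutes with every $L(\eb)=\frac14(P(\I+\eb)-P(\I-\eb))$. By \eqref{centre}, $\ab$ is a linear combination of the $\pb_i$, and $k_1'(\wb)=\ab\wb^{-1}$. Thus $k(\vb)=\sum_i\alpha_i\ell_i(T(\vb))$ up to a constant. This is the form \eqref{sol} with $\cb=0$ and $\beta_i=0$.

\step{3} After one more subtraction, \eqref{mult} reads $f_1(\wb\ub\wb)=h(\ub)$. By Lemma \ref{ric}, the map $\wb\mapsto\wb\ub\wb$ has injective derivative, so it is open as a map from $\DD_E$ to $E$. Every point of $\DD_E$ has the form $\wb\ub\wb$. Hence $f_1$ is locally constant, and so $f$ and $h$ are constant.
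\end{proof}

\section{Existence of densities}
We denote the law of $Z$ by $\mu_Z$. Let $E$ be a linear subspace of $\R^d$. A finite measure is \emph{of type $E$} if it is carried by countably many cosets of $E$ and is absolutely continuous with respect to Lebesgue measure on each of them. On a one-point coset, Lebesgue measure means the unit mass. A non-zero measure has at most one type: if $E\not\subset E'$, then a coset of $E'$ meets a coset of $E$ in a null subset of the latter.

For a bounded random vector $Z$, let $H_n(Z)$ be the Shannon entropy of $\lfloor2^nZ\rfloor$, with integer parts taken coordinatewise. Terms written $O(1)$ are bounded in $n$. If $\Phi$ is Lipschitz on a set carrying $Z$, then each dyadic cube is mapped into a bounded number of dyadic cubes of the same size. So
\begin{align}\label{lip}
H_n(\Phi(Z))\le H_n(Z)+O(1).
\end{align}
For independent bounded $A,B,C$ we have
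\begin{align}
H_n(A)&\le H_n(A+B)+O(1),\label{mono}\\
H_n(A+B+C)+H_n(B)&\le H_n(A+B)+H_n(B+C)+O(1),\label{kv}\\
H_n(A-C)+H_n(B)&\le H_n(A+B)+H_n(B+C)+O(1).\label{ruzsa}
\end{align}
Indeed, rounding commutes with addition up to a bounded error. So it suffices to know these inequalities for the entropy $H$ of finitely valued variables, where they are standard \cite{KV83,Tao10}. The last two follow from $H(Z_1,Z_2)+H(Z_0)\le H(Z_1)+H(Z_2)$, valid when $Z_0$ is a function of $Z_1$ and also a function of $Z_2$. One takes $Z_1=(A+B,C)$, $Z_2=(A,B+C)$ for \eqref{kv}, and $Z_1=(A+B,B+C)$, $Z_2=(A,C)$ for \eqref{ruzsa}.

We also need the following theorem of Mackey \cite[Theorem 7.1]{Mac57}. \emph{If a standard Borel group carries a probability measure $\nu$ equivalent to all its translates, then it has a second countable locally compact group topology with the same Borel sets, and $\nu$ is equivalent to Haar measure.}

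\begin{lemma}\label{ent}
Let $X$ and $Y$ be independent bounded random vectors in $\R^d$ such that
$$H_n(X+Y)\le\min\{H_n(X),H_n(Y)\}+O(1).$$
Then $\mu_X$ and $\mu_Y$ are of type $E$ for one and the same subspace $E$.
\end{lemma}
\begin{proof}
\step{1} Put $h_n=H_n(Y)$. By \eqref{mono}, both $H_n(X)$ and $H_n(X+Y)$ equal $h_n+O(1)$. Let $Y'$ be an independent copy of $Y$. From \eqref{mono}--\eqref{ruzsa} with $(A,B,C)=(Y,X,Y')$ we get $H_n(Y\pm Y')\le h_n+O(1)$. Then \eqref{ruzsa} with $(A,B,C)=(Y,Y',X)$ gives $H_n(Y-X)\le h_n+O(1)$.

By a \emph{signed sum} we mean a non-empty finite sum of independent terms, each distributed as one of $X,-X,Y,-Y$. By induction, \eqref{kv} with $B=Y$ shows that $H_n(Y+S)\le h_n+O(1)$ for every signed sum $S$ independent of $Y$. Together with \eqref{mono} this gives
$$H_n(S)=h_n+O(1),$$
where the bound depends on $S$.

\step{2} Let $S$ and $S'$ be independent signed sums. By \eqref{lip}, the mutual information of $\lfloor2^nS\rfloor$ and $\lfloor2^n(S+S')\rfloor$ is
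$$H_n(S)+H_n(S+S')-H_n(S,S+S')=H_n(S+S')-H_n(S')+O(1)=O(1).$$
Consider the densities of the law of $(S,S+S')$ with respect to $\mu_S\otimes\mu_{S+S'}$ on the dyadic $\sigma$-fields. They form a martingale which, by the last display, is bounded in $L\log L$ and so is uniformly integrable. Hence the first measure is absolutely continuous with respect to the second. Conditioning on $S$, we obtain
\begin{align}\label{ac}
\delta_s*\mu_{S'}\ll\mu_{S+S'}\qquad\text{for $\mu_S$-almost every }s.
\end{align}

\step{3} Let $\nu$ be a symmetric mixture, with positive weights, of the countably many laws of signed sums. By \eqref{ac}, $\delta_s*\nu\ll\nu$ for $\nu$-almost every $s$. By symmetry the same holds for $-s$. Thus the group
$$\Gamma=\{s\in\R^d\colon\delta_s*\nu\text{ is equivalent to }\nu\}$$
has full $\nu$-measure. It is a Borel set. Indeed, the total mass of $(\delta_s*\nu-j\nu)^+$ is lower semicontinuous in $s$, and it tends to $0$ as $j\to\infty$ exactly when $\delta_s*\nu\ll\nu$.

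Give $\Gamma$ the topology provided by Mackey's theorem. The inclusion $\Gamma\to\R^d$ is a Borel homomorphism, hence continuous. By the structure theorem for locally compact abelian groups, $\Gamma$ has an open subgroup isomorphic to $\R^{d'}\times\Gamma_0$ with $\Gamma_0$ compact. Its index is countable. As $\R^d$ has no non-trivial compact subgroup, $\Gamma_0$ is trivial. So this open subgroup is a linear subspace $E$ of $\R^d$, and Haar measure of $\Gamma$ is Lebesgue measure on countably many cosets of $E$. Since $\mu_X,\mu_Y\ll\nu$, the lemma follows.
\end{proof}

\begin{theorem}\label{reg}
Let $\psi$ be admissible. Let $X$ and $Y$ be independent random matrices in $\VV$ such that $(U,V)=\psi(X,Y)$ has independent components. Then there are a linear subspace $E\subset\Sym$ and $\xx_0,\yy_0\in\VV$ for which, in the notation \eqref{slices}:
\begin{enumerate}[(i)]
\item $\psi(A_X\times A_Y)=M\times A_V$, where $M$ is a submanifold of dimension $\dim E$;
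\item $X,Y,V,U$ are concentrated on $A_X,A_Y,A_V,M$, respectively, and have strictly positive $C^\infty$ densities on these sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Step 1 gives absolute continuity on countably many cosets, and Step 2 reduces their number to one. Step 3 proves (i). Steps 4 and 5 deal with the densities. We identify $\Sym$ with $\R^d$.

\step{1} Fix $\xx,\yy\in\VV$ in the supports of $\mu_X$ and $\mu_Y$. By \eqref{web}, there are closed balls $B_1,B_2\subset\VV$ centred at these points such that each of the pairs $(\ub,\vb)$, $(\ub,\xx)$, $(\ub,\yy)$ is a bi-Lipschitz coordinate system on $B_1\times B_2$. Let $(X',Y')$ have the law of $(X,Y)$ conditioned on $B_1\times B_2$, and let $\pi>0$ be the probability of this event. Then $X'$ and $Y'$ are independent.

The law of $(U',V')=\psi(X',Y')$ is at most $\pi^{-1}\mu_U\otimes\mu_V$. Mutual information does not exceed the relative entropy with respect to any product probability measure. So the mutual information of the rounded $U'$ and $V'$ is at most $\log(1/\pi)$. With \eqref{lip} we get
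$$H_n(U')+H_n(V')\le H_n(U',V')+O(1)\le H_n(X')+H_n(Y')+O(1).$$
On the other hand,
$$H_n(X')+H_n(Y')\le H_n(U',Y')+O(1)\le H_n(U')+H_n(Y')+O(1).$$
Thus $H_n(X')\le H_n(U')+O(1)$, and in the same way $H_n(Y')\le H_n(U')+O(1)$. Combining these inequalities,
$$H_n(X'+Y')=H_n(V')\le\min\{H_n(X'),H_n(Y')\}+O(1).$$

By Lemma \ref{ent}, $\mu_X$ near $\xx$ and $\mu_Y$ near $\yy$ have a common type $E$. By uniqueness of the type, $E$ is determined by $\xx$ alone and also by $\yy$ alone, so it depends on neither. Covering the supports by countably many balls, we see that $\mu_X$ and $\mu_Y$ are of type $E$. Hence so is $\mu_V$.

\step{2} For $Z\in\{X,Y,V\}$ let $p_Z$ be the law of $Z$ modulo $E$. It is a discrete probability vector on the group $\Sym/E$. Call a non-empty intersection of $\VV$ with a coset of $E$ a \emph{slice}. Slices are convex.

We have $X=\xi_U(V)$ with $U$ and $V$ independent. So for $\mu_U$-almost every $\ub$, the matrix $\xi_\ub(V)$ lies almost surely in the countably many slices charged by $\mu_X$. Fix such a $\ub$, and a slice $C$ charged by $\mu_V$. Some subset of $C$ of positive Lebesgue measure is mapped by $\xi_\ub$ into a single slice $C'$. By analyticity, $\xi_\ub(C)\subset C'$. Since $\xi_\ub$ is an immersion, $\xi_\ub(C)$ is open in $C'$.

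Pick $\vb_1\in C$, and let $F,G$ be as in \eqref{left} for $\chi=\xi_\ub$. The analytic map $F-G\vb_1$ takes values in $E$ on $\xi_\ub(C)$, hence on all of $C'$. By \eqref{left}, $\xi_\ub(\vb)\in C'$ then implies $\vb\in C$. So different slices charged by $\mu_V$ go to different slices, and the law of $\xi_\ub(V)$ modulo $E$ has the same $\ell^2$ norm as $p_V$. Averaging over $\ub$ gives the first of the inequalities
$$\|p_X\|_2\le\|p_V\|_2,\qquad \|p_Y\|_2\le\|p_V\|_2.$$
The second is obtained in the same way from $\eta_\ub$.

But $p_V=\sum_cp_X(c)\,p_Y(\cdot-c)$ is a convex combination of translates of $p_Y$. By strict convexity of the $\ell^2$ ball, all the translates with $p_X(c)>0$ coincide. A probability vector on a torsion-free group has no non-zero period. Hence $p_X$ is a point mass, and by symmetry so is $p_Y$. Thus $X$ and $Y$ have densities $f_X$ and $f_Y$ on single slices $A_X$ and $A_Y$, and $V$ has a density $f_V$ on $A_V$. If $E=\{0\}$ we are done, so assume that $E\ne\{0\}$.

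\step{3} Let $M=\{\ub\in\Lambda\colon\xi_\ub(A_V)\subset A_X\}$. By Step 2, $U\in M$ almost surely. For fixed $\vb'\in A_V$, the analytic map $(\xx,\yy)\mapsto\xi_{\phi(\xx,\yy)}(\vb')$ therefore takes values in $\xx_0+E$ on a subset of $A_X\times A_Y$ of positive measure, hence on all of $A_X\times A_Y$. So $\psi(A_X\times A_Y)\subset M\times A_V$. The reverse inclusion holds because $\eta_\ub(\vb)=\vb-\xi_\ub(\vb)$.

For $\vb\in A_V$, the set $M\times\{\vb\}$ is the image under $\psi$ of $\{(\xx,\yy)\in A_X\times A_Y\colon\xx+\yy=\vb\}$, which is an open subset of an affine space of dimension $\dim E$. This proves (i). By equality of dimensions, \eqref{web} remains true on $A_X\times A_Y$, with $\ub$ taking values in $M$. Also $U$ has a density $f_U$ with respect to surface measure on $M$, and
\begin{align}\label{dens2}
f_X(\xx)f_Y(\yy)=J(\xx,\yy)f_U(\phi(\xx,\yy))f_V(\xx+\yy)
\end{align}
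almost everywhere on $A_X\times A_Y$, with $J$ smooth and positive.

\step{4} Fix any point of $A_X$ and a point of $A_Y$ in the support of $\mu_Y$. Choose closed balls $B_1\subset A_X$ and $B_2\subset A_Y$ around them such that $(\xx,\ub)$ is a coordinate system near $B_1\times B_2$. Take a smooth $\tau\ge0$, supported in the interior of $B_2$, with $\int\tau\sqrt{f_Y}>0$. For almost every $\xx\in B_1$,
$$\sqrt{f_X(\xx)}\int\tau\sqrt{f_Y}=\int\tau(\yy)\sqrt{J(\xx,\yy)}\,\sqrt{f_U}(\phi(\xx,\yy))\,\sqrt{f_V}(\xx+\yy)\,\dd\yy.$$
By the Cauchy--Schwarz inequality and a change of variables, the right-hand side is a bounded bilinear form in $\sqrt{f_U}\in L^2(M)$ and $\sqrt{f_V}\in L^2(A_V)$, uniformly in $\xx\in B_1$. It is continuous in $\xx$ when these two functions are replaced by continuous ones. By approximation it is continuous in $\xx$ in general. So $f_X$ has a continuous version.

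The argument uses only \eqref{web} and \eqref{dens2}, so it applies equally to $f_Y$, $f_U$ and $f_V$. With the continuous versions, \eqref{dens2} holds everywhere.

\step{5} Suppose that $f_X$ has a zero. As $A_X$ is connected, the open set $\{f_X>0\}$ has a boundary point $\xx\in A_X$. Let $f_Y(\yy)>0$. By \eqref{dens2}, $\psi(\xx,\yy)$ lies in the closure of $\{f_U>0\}\times\{f_V>0\}$ but not in this set. Hence
$$\phi(\xx,\yy)\in\partial\{f_U>0\}\quad\text{or}\quad\xx+\yy\in\partial\{f_V>0\}.$$
These boundaries are closed and nowhere dense in $M$ and $A_V$. The maps $\yy\mapsto\phi(\xx,\yy)$ and $\yy\mapsto\xx+\yy$ are local diffeomorphisms into $M$ and $A_V$. So the non-empty open set $\{f_Y>0\}$ is covered by two nowhere dense sets, which is impossible. Thus $f_X>0$, and likewise $f_Y>0$. By \eqref{dens2} and (i), $f_U$ and $f_V$ are positive too.

Finally, take logarithms in \eqref{dens2}, multiply by $\tau(\yy)$ and integrate over $\yy$. Use $\ub$ as the variable of integration in the term containing $\log f_U$, and $\vb$ in the term containing $\log f_V$. Then $\xx$ enters the right-hand side only through smooth kernels, so $\log f_X$ is $C^\infty$. The other three densities are treated in the same way.
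\end{proof}

\section{Probability laws on $\VV$}
Let $E$ be a simple unital Jordan subalgebra, and write $\kappa=\kappa_E$, $\Delta=\Delta_E$. For $a,p,q>\kappa-1$, $b\in\R$ and $\sigma\in\Omega_E$, the Wishart, Kummer and beta laws on $E$ are the probability measures
\begin{align*}
\gamma_E(p,\sigma)(\dd\xx)&\propto\Delta(\xx)^{p-\kappa}e^{-\scalar{\sigma,\xx}}\,\dd\xx&&\text{on }\Omega_E,\\
K_E(a,b,\sigma)(\dd\xx)&\propto\Delta(\xx)^{a-\kappa}\Delta(\I+\xx)^{-b}e^{-\scalar{\sigma,\xx}}\,\dd\xx&&\text{on }\Omega_E,\\
\mathrm{Beta}_E(p,q)(\dd\ub)&\propto\Delta(\ub)^{p-\kappa}\Delta(\I-\ub)^{q-\kappa}\,\dd\ub&&\text{on }\DD_E,
\end{align*}
where $\dd\xx$ and $\dd\ub$ denote Lebesgue measure on $E$. For $E=\Sym$ we omit the subscript. These are then the laws used in \cite{Kou12,K18}.

The function defining $\gamma_E(p,\sigma)$ is integrable exactly when $p>\kappa-1$ and $\sigma\in\Omega_E$, see \cite[Section VII.1]{FK94}. Note that $1\le\Delta(\I+\xx)\le C_\varepsilon e^{\varepsilon\tr\xx}$ for every $\varepsilon>0$. So for $\sigma\in\Omega_E$, the function defining $K_E(a,b,\sigma)$ is integrable exactly when $a>\kappa-1$.

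We will also meet the generalized inverse Gaussian law on $\VV$, with parameters $p\in\R$ and $\ab,\bb\in\VV$:
$$\mathrm{GIG}(p,\ab,\bb)(\dd\xx)\propto(\det\xx)^{p-(r+1)/2}e^{-\scalar{\ab,\xx}-\scalar{\bb,\xx^{-1}}}\,\dd\xx.$$

\section{The Matsumoto--Yor property of Kummer and Wishart random matrices}
The direct property was proved for $E=\Sym$ by Koudou \cite{Kou12}. The same computation works on a subalgebra.

\begin{proposition}\label{direct}
Let $E$ be a unital Jordan subalgebra. The Jacobian $J$ of $\psi_K\colon\Omega_E^2\to\DD_E\times\Omega_E$ satisfies
\begin{align}\label{jac}
\log J(\xx,\yy)=\sum_i\kappa_i\left[\ell_i(\I+\vb^{-1})-2\ell_i(\I+\xx)\right].
\end{align}
If $E$ is simple and $(X,Y)\sim K_E(a,b,\sigma)\otimes\gamma_E(b-a,\sigma)$, then
$$\psi_K(X,Y)\sim\mathrm{Beta}_E(a,b-a)\otimes K_E(b,a,\sigma).$$
\end{proposition}
\begin{proof}
The map $(\xx,\yy)\mapsto(\xx,\vb)$ preserves volume. For fixed $\vb$, the derivative of $\ub$ in $\xx$ is $P(\wb^{-1})P((\I+\xx)^{-1})$. This gives \eqref{jac}. By \eqref{dets} and \eqref{jac}, the four densities in the statement satisfy \eqref{dens} up to a constant factor. The factor is $1$ because they are probability densities.
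\end{proof}

We can now describe all the laws with this property.

\begin{theorem}\label{main}
Let $X$ and $Y$ be arbitrary independent random matrices with values in $\VV$. The matrices $U$ and $V$ defined in \eqref{UV} are independent if and only if there is a non-random orthogonal decomposition $\R^r=W_0\oplus W_1\oplus\dots\oplus W_m$, where $m=0$ and $W_0=\{0\}$ are allowed, such that almost surely
$$X=\xx_0\oplus X_1\oplus\dots\oplus X_m,\qquad Y=\yy_0\oplus Y_1\oplus\dots\oplus Y_m,$$
and the following conditions hold:
\begin{enumerate}[(i)]
\item $\xx_0$ and $\yy_0$ are non-random positive definite operators on $W_0$;
\item $X_1,\dots,X_m,Y_1,\dots,Y_m$ are independent;
\item for each $i\geq 1$ there is a simple unital Jordan subalgebra $E_i\subset\Sym(W_i)$ such that
$$X_i\sim K_{E_i}(a_i,b_i,\sigma_i),\qquad Y_i\sim\gamma_{E_i}(b_i-a_i,\sigma_i)$$
for some $a_i>\kappa_{E_i}-1$, $b_i-a_i>\kappa_{E_i}-1$ and $\sigma_i\in\Omega_{E_i}$.
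\end{enumerate}
\end{theorem}
\begin{proof}
Since $\psi_K$ acts block by block, sufficiency follows from Proposition \ref{direct}.

Assume that $U$ and $V$ are independent. By Proposition \ref{three} we may apply Theorem \ref{reg}, and then Theorem \ref{geom}. Put $W_0=N$. The matrices $X$ and $Y$ leave $W_0$ invariant and are constant on it. Discard this block. What remains of $X$, $Y$ and $V$ has positive $C^\infty$ densities on $\Omega_E$, where $E$ is a unital Jordan subalgebra of $\Sym(W_0^\perp)$. What remains of $U$ has such a density on $\DD_E$.

Let $E_1,\dots,E_m$ be the simple ideals of $E$. By \eqref{dens2} and \eqref{jac}, equation \eqref{maineq} holds with
\begin{align*}
f(\xx)&=\log f_X(\xx)+\textstyle\sum_i2\kappa_i\ell_i(\I+\xx),& g&=\log f_Y,\\
k(\vb)&=\log f_V(\vb)+\textstyle\sum_i\kappa_i\ell_i(\I+\vb^{-1}),& h&=\log f_U.
\end{align*}
Apply Theorem \ref{fun}, and put $a_i=\alpha_i+\kappa_i$, $b_i=\alpha_i+\beta_i+2\kappa_i$ and $\sigma_i=\cb|_{W_i}$. Denoting the blocks of $\xx$ and $\yy$ by $\xx_i$ and $\yy_i$, we obtain
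\begin{align*}
f_X(\xx)&\propto\prod_i\Delta_{E_i}(\xx_i)^{a_i-\kappa_i}\Delta_{E_i}(\I+\xx_i)^{-b_i}e^{-\scalar{\sigma_i,\xx_i}},\\
f_Y(\yy)&\propto\prod_i\Delta_{E_i}(\yy_i)^{b_i-a_i-\kappa_i}e^{-\scalar{\sigma_i,\yy_i}}
\end{align*}
on $\Omega_E=\Omega_{E_1}\times\dots\times\Omega_{E_m}$. Hence the blocks are independent. Integrability of $f_Y$ forces $\sigma_i\in\Omega_{E_i}$ and $b_i-a_i>\kappa_i-1$. Integrability of $f_X$ then forces $a_i>\kappa_i-1$.
\end{proof}

\begin{corollary}\label{cor}
For independent random matrices $X$ and $Y$ in $\VV$, the following are equivalent:
\begin{enumerate}[(i)]
\item $U$ and $V$ in \eqref{UV} are independent, and $X+Y$ is not concentrated on an affine hyperplane of $\Sym$;
\item $(X,Y)\sim K(a,b,\sigma)\otimes\gamma(b-a,\sigma)$ for some $a>\frac{r-1}2$, $b-a>\frac{r-1}2$ and $\sigma\in\VV$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Theorem \ref{main}, the affine hull of the support of $X+Y$ is a coset of $E_1\oplus\dots\oplus E_m$. It equals $\Sym$ exactly when $W_0=\{0\}$, $m=1$ and $E_1=\Sym$.
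\end{proof}

\begin{remark}
The hyperplane condition holds as soon as one of $X$, $Y$ has a non-zero absolutely continuous part, so Corollary \ref{cor} contains the characterization in \cite{K18}. For $r=1$ we recover the univariate theorem of \cite{PW18}.

For $r=2$, Theorem \ref{main} adds three kinds of solutions to those of Corollary \ref{cor}. There are the constant pairs. There are the pairs $(X_1\I,Y_1\I)$, where $(X_1,Y_1)$ is a scalar Kummer--gamma pair. Finally, there are the pairs which are diagonal in a fixed orthonormal basis and whose two diagonal positions carry independent scalar solutions.

The theorem concerns positive definite matrices. We make no claim about laws charging the boundary of $\VV$, or about the exceptional symmetric cone, which does not come from an algebra of real symmetric matrices.
\end{remark}

Theorem \ref{reg} also removes the density assumptions from the two classical matrix characterizations.

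\begin{theorem}\label{others}
Let $X$ and $Y$ be independent random matrices in $\VV$ such that $V=X+Y$ is not concentrated on an affine hyperplane of $\Sym$.
\begin{enumerate}[(i)]
\item If $V$ and $X^{-1}-V^{-1}$ are independent, then $X\sim\mathrm{GIG}(-p,\ab,\bb)$ and $Y\sim\gamma(p,\ab)$ for some $p>\frac{r-1}{2}$ and $\ab,\bb\in\VV$.
\item If $V$ and $V^{-1/2}XV^{-1/2}$ are independent, then $X\sim\gamma(p,\sigma)$ and $Y\sim\gamma(q,\sigma)$ for some $p,q>\frac{r-1}{2}$ and $\sigma\in\VV$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{three}, Theorem \ref{reg} applies in both cases, and the assumption on $V$ forces $E=\Sym$. So $X$ and $Y$ have strictly positive $C^\infty$ densities on $\VV$. For strictly positive $C^2$ densities, (i) is the theorem of Letac and Weso\l{}owski \cite{LW00}, and (ii) is the theorem of Bobecka and Weso\l{}owski \cite{BW02}.
\end{proof}

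\end{document}
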